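# Exact finite-time scaling exponents of the field-driven first-order transition in the two-dimensional Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ferromagnet below its critical temperature reverses its magnetization with a delay when the field is swept through zero at a rate $R$. Simulations of the two-dimensional Ising model have been described by scaling forms whose field window shrinks as a power of $R$ around an instability point, with exponents taken from a $\phi^3$ theory or from fits. Here we determine the exponents exactly. For heat-bath dynamics on the infinite lattice and every $0<T<T_c$, we prove that each finite part of the reversal occupies a field window of width $R^{o(1)}$. Its duration and the correlation length are both $R^{-1+o(1)}$. These exponents are independent of temperature and differ from the $\phi^3$ values. No choice of rate-dependent instability point or logarithmic correction restores a power-law window. The proof assumes neither Avrami's law nor independent growth of droplets.

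## I. Introduction

A system driven through a continuous phase transition falls out of equilibrium on time and length scales that are universal powers of the driving rate. Whether the same is true of first-order transitions, and with which powers, is disputed even for the two-dimensional (2D) Ising model.

Classical nucleation and growth predicts logarithmic laws for a slowly varying field [1,2]. The $\phi^3$ renormalization-group theory predicts nontrivial powers [3]. Zhong [4] combined the two in a finite-time scaling (FTS) ansatz centered on a rate-dependent instability point, and collapsed simulated curves with the help of one empirical logarithm. Pelissetto and Vicari [5] also found a power-law window, but with smaller, temperature-dependent exponents. Zhang and Zhong [6] extended the $\phi^3$ collapse by retuning the coupling at each rate. Recent quench simulations have been read as evidence that droplet merging, which Avrami's law treats as mere overlap, drives the transition [7].

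Existing theorems do not decide the question. Schonmann and Shlosman [8] found the exponential order of the metastable lifetime in a constant field. This locates the reversal, but allows it to be arbitrarily abrupt. An exponential law for the transition time is known in boxes comparable to the critical droplet, and the infinite system is left open in that work [9].

Here we obtain the exponents of the infinite system from its microscopic dynamics. The idea is that growth is almost deterministic once the nuclei are given, however strongly the droplets interact. Advancing all nuclei in time therefore advances the reversal. Yet a small advance hardly changes their distribution, so the reversal cannot be abrupt.

Section II reviews the theories to be compared, and Sec. III states the result. Section IV fixes the parameters and methods. Section V derives the local properties of nucleation and growth, and Sec. VI uses them to prove the theorem. Section VII concludes.

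## II. Brief review of theories

### A. Finite-time scaling

For a field $H=Rt$, the FTS form of the magnetization near an instability point $(H_s,M_s)$ is [3,4]

$$M=M_s+R^{\beta/r\nu}f\big((H-H_s)R^{-\beta\delta/r\nu}\big),\qquad r=z+\beta\delta/\nu. \tag{1}$$

The associated time and length are $R^{-z/r}$ and $R^{-1/r}$. Reference [4] uses $\beta=1$, $\delta=-6$, $\nu=-5/2$ and $z=1.5$. It lets the instability point depend on $R$ and multiplies the argument of $f$ by $(-\ln R)^{-3/2}$. Reference [5] uses the variable $(H\ln^2t-\mathrm{const})R^{-\vartheta}$, with $\vartheta$ between $0.12$ and $0.22$.

### B. Nucleation and growth

Set $k_B=1$ and let $m$ be the spontaneous magnetization. Let $\sigma(\mathbf n)$ be the surface tension in units of $T$, and $\sigma_0$ its value along an axis. The Wulff shape is known exactly [10]:

$$\mathcal W=\{w:w\cdot\mathbf n\le\sigma(\mathbf n)\ \text{for all }\mathbf n\}=\{w:\cosh w_1+\cosh w_2\le1+\cosh\sigma_0\}.$$

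It contains the disc of radius $\sigma_0$ and lies in the square of half side $\sigma_0$. The critical droplet is $(T/2mH)\mathcal W$. Its free energy in units of $T$ is $\Xi/H$, where $\Xi=T|\mathcal W|/2m$.

We use the following theorem of Ref. [8].

**(SS)** Start from all minus in a constant field $H\downarrow0$. The magnetization at time $e^{c/H}$ tends to $-m$ if $0<c<\Xi/3$, and to $m$ if $c>\Xi/3$.

## III. Exact exponents of the driven transition

Consider $\mathcal H=-J\sum_{\langle xy\rangle}s_xs_y-H\sum_xs_x$ on $\mathbb Z^2$, with $J>0$. Each spin is resampled at rate one from its conditional Gibbs law, which is the flip rule of Ref. [4]. The system starts from all minus at a fixed field $H_{\rm in}<0$, and $H=Rt$.

For $0<q<1$, let $H_q(R)$ be the first field at which $M=(2q-1)m$. Thus $q$ is the reversed fraction and $H_{1/2}$ is the coercivity.

**Theorem.** *Fix $0<T<T_c$ and $0<q<q'<1$, and let $R\to0$.*

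*(i) $H_q\ln(1/R)\to\Xi/3$.*

*(ii) $H_{q'}-H_q=R^{o(1)}$. Equivalently, this part of the reversal lasts a time $R^{-1+o(1)}$.*

*(iii) Fix $0<\eta<1/2$. At $H=H_q$, uniformly in each range,*

$$\langle s_0s_x\rangle-M^2\longrightarrow\begin{cases}4q(1-q)m^2,&R^{-\eta}\le|x|\le R^{-1+\eta},\\[2pt]0,&|x|\ge R^{-1-\eta}.\end{cases}$$

Part (i) follows directly from (SS) and is included to locate the transition. Parts (ii) and (iii) are the new results. They give the last column below.

| Exponent | Ref. [4] | Ref. [5] | Exact |
|---|---|---|---|
| Field window, $\beta\delta/r\nu$ | 0.62 | 0.12–0.22 | 0 |
| Duration, $z/r$ | 0.38 | 0.78–0.88 | 1 |
| Length, $1/r$ | 0.26 | – | 1 |

Three remarks follow. First, (ii) makes no reference to an instability point. A window of width $O(R^\eta)$ contains a vanishing part of the reversal wherever it is centered. Second, the exact values correspond to $z=r=1$ and obey the relation in Eq. (1). Third, the theorem concerns random updates at fixed $J/T$. Reference [5] used checkerboard updates, and the limit taken in Ref. [6] is a different one.

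## IV. Model, parameters, and methods

### A. Coupled dynamics

Each site carries a rate-one Poisson clock with independent uniform marks, which together we call the noise. At a ring, the spin becomes plus if the mark is below its conditional Gibbs probability of being plus. With common noise, trajectories are increasing in the initial state, the boundary condition and the field.

We write $P_t$ for the evolution in a constant field, and $P_t^V$ when the spins outside $V$ are frozen. The Gibbs law in $V$ with minus outside is $\pi_V^H$, the infinite-volume state is $\mu^H$, and $\preceq$ denotes stochastic order. A *cluster* is a nearest-neighbor component of plus spins. Paths and clusters marked $*$ also allow diagonal steps.

Put $\lambda=\ln(1/R)$. A probability is *negligible* if it is $O(e^{-c\lambda^2})$, so a union of $R^{-O(1)}$ negligible events is negligible. Counting chains of rings gives a *light cone*: up to negligible probability, influence travels at most $20u$ in a time $u\ge\lambda^2$. We may therefore work on a torus of side $L=\lambda/R$.

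All estimates are for small $R$. We omit integer parts and round the centers of regions to lattice sites.

### B. Parameters

Fix $0<\epsilon\le10^{-4}$, sufficiently small depending on $T$, and set

$$H_\pm=(1\pm\epsilon)\frac{\Xi}{3\lambda},\quad\Gamma=\frac{\Xi}{H_+},\quad\gamma=\frac\epsilon{10},\quad\theta=R^{-\gamma},\quad\iota=R^{2.02}.$$

Let $W_b=b(T/2mH_+)\mathcal W$, so that $W_1$ is the critical droplet at $H_+$. Its half width $a$ is proportional to $\lambda$. Moreover, $\pi a^2\le|W_1|\le4a^2$ and $\Gamma=\sigma_0|W_1|/a$.

A cluster is *large* if its diameter exceeds $d=3\Gamma/7\sigma_0$. Let $D_x$ be the disc of radius $d+1$ about $x$. This choice has two consequences.

**(G1)** Since $d\le12a/7$, Jung's theorem puts any cluster that is not large in a disc of radius $d/\sqrt3<0.99a$.

**(G2)** Both $D_x$ and a square of side $2.4a$ have area below $2.4|W_1|$, since $36\pi/49<2.4$ and $5.76/\pi<2.4$.

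Define the excess magnetization of a region by $\alpha_V=\sum_{x\in V}(s_x+m)/(2m|W_1|)$. A field $vH_+$ in $V$ multiplies the zero-field weights by a constant times $e^{v\Gamma\alpha_V}$.

### C. Known estimates

The regions in (E1)–(E3) are fixed regular shapes dilated by $\lambda$.

**(E1)** At zero field with minus boundary, the probability that a contour passes through two given points at distance $l$ is at most $e^{-2\sigma_0l}$ [11]. A cluster of diameter at least $l$ thus occurs with probability at most $\lambda^Ce^{-2\sigma_0l}$. Plus $*$-connections also decay exponentially [12].

**(E2)** For $0<b<b'$, one has $\pi^0_{W_{b'}}(\alpha\ge b^2)=e^{-2b\Gamma+o(\lambda)}$ [13,14].

**(E3)** For any boundary condition and fields $O(1/\lambda)$, the probability that the mean spin leaves $[-m,m]$ by a fixed amount is negligible. This is the exponential Chebyshev inequality, since the free energy has one-sided derivatives $\pm m$. With monotonicity in the domain, it extends the upper bound in (E2) to other shapes.

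**(E4)** Suppose that a set $B$ can be ordered so that at most $w$ bonds join any initial segment to the rest. Its relaxation time is then at most $C|B|^2e^{Cw}$ for every boundary condition [15].

From now on $\delta$ is a small thickness. A *thin block* is a subset of a translate of $W_{b+\delta}\setminus W_b$ or of $W_{4\delta}$. Ordering by angle gives $w=O(\delta\lambda)$. Running a thin block $B$ for a time $\theta_0=e^{C\delta\lambda}$ therefore implements its exact Gibbs resampling $\mathcal K_B$, with negligible error. The use of Wulff annuli as blocks comes from Ref. [8].

### D. The method of lagging laws

Call a measure *lagging* if its density relative to the Gibbs law is a decreasing function of the spins. Examples are the all-minus state and $\pi_V^{H'}$ with $H'\le H$. Peres and Winkler [16] proved that updates preserve this property and that

$$\rho\preceq\rho P_t^V\preceq\rho P_t\qquad\text{for lagging }\rho. \tag{2}$$

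The reverse inequalities hold for increasing densities, and the frozen set may change at prescribed times.

A measure stays lagging if we raise the field or restrict it to a decreasing event. In particular, $M$ is nondecreasing along the ramp. Conditioned on the spins outside a set, a lagging law is lagging inside it, so the FKG inequality bounds it above by the conditional Gibbs law.

**Deletion rule.** *Deleting all clusters not contained in $V$ turns a lagging probability law into a lagging law dominated by $\pi_V^H$.*

Indeed, reveal the exterior of $V$, the deleted clusters and their neighbors. The remaining set has a minus boundary. Its conditional law, extended by minus, has a decreasing density relative to $\pi_V^H$, and averaging preserves this.

## V. Local properties of nucleation and growth

Let $Q_x$ be the square of side $\lambda^2$ about $x$. Let $\omega^x$ be the stationary dynamics in $Q_x$, with minus boundary and field $H_-$, driven by the common noise. A trajectory has *captured* $x$ when $s\ge\omega^x$ on $Q_x$. Capture is permanent as long as $H\ge H_-$.

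Let $s^\pm_t$ be the state at time $t$ of the dynamics restarted from all $\pm$ at time $t-\theta$. For $H\in[H_-,H_+]$, its magnetization tends to $\pm m$. For the minus sign this follows from (SS). For the plus sign, compare with the zero-field plus phase and with a fixed box with plus boundary.

**Proposition 1.** *Let the field be a constant $H\in[H_-,H_+]$ during $[t,t+\theta]$, and at least $H_-$ afterwards. Statements (b) and (c) fail with negligible probability. If the law at time $t$ is lagging, (a) and (d) fail with probability at most $R^{2.01}$.*

*(a) If no large cluster comes within $50\theta$ of $x$ at time $t$, then $s_{t+\theta}(x)=s^-_{t+\theta}(x)$.*

*(b) If $x$ is captured at time $t$, its neighbors are captured at time $t+\theta$.*

*(c) If all sites within $21\theta$ of $x$ are captured at time $t$, then $s_{t+\theta}(x)=s^+_{t+\theta}(x)$.*

*(d) If $x$ lies in a large cluster at time $t+\theta$, it is captured at time $t+2\theta$.*

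By monotonicity, (b) holds for any varying field above $H_-$. Suppose that the hypothesis of (c) holds on an event $\mathcal A$ determined before time $t$. For such a field we then have, up to negligible probability,

$$s_{t+\theta}(x)\ge\mathbf 1_{\mathcal A}\,s^+_{t+\theta}(x)+\mathbf 1_{\mathcal A^c}\,s^-_{t+\theta}(x). \tag{3}$$

Here $s^\pm$ are run at $H_-$ and are independent of $\mathcal A$.

### A. Equilibrium droplets

**Lemma 1.** *Let $0\le H\le H_+$. For either region $V$ in (G2), $\pi_V^H(\text{a large cluster exists})\le\iota$. Under $\pi^H_{W_{0.995}}$, with probability tending to one, $\alpha=o(1)$ and all clusters have diameter $o(\lambda)$.*

*Proof.* By (E3), the normalization relative to zero field is at least $e^{-o(\lambda)}$. Slice the configurations according to $\alpha\approx b^2$. By (E1) and (E2), those with a large cluster have weight at most

$$\exp\{\Gamma[b^2-2\max(b,3/7)]+o(\lambda)\}.$$

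On $0\le b^2\le2.4$ the bracket is at most $-33/49$, and $33\Gamma/49>2.0202\lambda$. For the second claim, replace $3/7$ by any small positive number and note that $b^2-2b<0$ for $0<b\le1$. ∎

**Lemma 2.** *Let $\mu_{b,b'}$ be the Gibbs law in $W_{b'}\setminus W_b$, with plus inside and minus outside. Put $b''=(b+b')/2$. Each statement below holds with probability at least $1-e^{-c\lambda}$.*

*(i) If $b'<1$ and $H\le H_+$, or if $H=0$, no plus path crosses $W_{b''}\setminus W_b$.*

*(ii) If $b\ge1.1$ and $H\ge H_-$, no minus $*$-path crosses $W_{b'}\setminus W_{b''}$.*

*(iii) Under $\pi^H_{W_3}$ with $H\ge H_-$, no minus $*$-path of diameter $a/10$ meets $W_2$.*

*Proof.* By monotonicity it suffices to treat the extreme fields. Let $\hat\pi$ be the Gibbs law in $W_{b'}$ with minus boundary, field $vH_+$, and an additional field $KH_+$ in a core $W_{b_0}$. Write $\alpha_0$ for the excess in the core. By (E2) and (E3), the weight of $(\alpha_0,\alpha)$ is at most $e^{\Gamma\psi+o(\lambda)}$, where

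$$\psi=K\alpha_0+v\alpha-2\sqrt\alpha,\qquad0\le\alpha_0\le\min(\alpha,b_0^2),\quad\alpha\le b'^2.$$

The bound is attained at $(b_0^2,b_0^2)$ and $(b_0^2,b'^2)$, by (E2) in $W_{b_0}$ and $W_{b'}$. For large $K$, the unique maximum is the first point if $vb'<1$ and the second if $vb_0>1$. For $K=0$, $b'=3$ and $v=H_-/H_+$, the maximum is at $\alpha=9$.

The droplet thus fills exactly the core in the first case, and the whole domain in the other two. By (E3), each square of side $\kappa\lambda$ inside the droplet has mean spin within any fixed $\eta'>0$ of $m$, with probability $1-e^{-c\lambda}$. Squares outside the droplet have mean spin near $-m$.

We now exclude thin cracks by a minimal-section argument, as in Ref. [14]. Take such a square $S$ inside the droplet. Let $F$ be the event that its central half contains a minus $*$-path of diameter $\kappa\lambda/10$. Couple $X\sim\hat\pi$ below a Gibbs sample $Y$ in $S$ with plus boundary and the same fields. For small $\kappa$, (E1) gives

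$$\Pr(Y\in F)\le e^{C\kappa^2\lambda-c\kappa\lambda}\le e^{-4c_1\lambda}.$$

For each concentric square between $S/2$ and $S$, let $g$ be the conditional probability of $F$ given the spins on its boundary. By Markov's inequality, $g(Y)\le e^{-2c_1\lambda}$ for all these squares, except with probability $e^{-c_1\lambda}$.

Outside an exponentially unlikely event, $X$ and $Y$ differ at no more than $\eta'|S|$ sites. They then differ at only $O(\eta'\lambda)$ sites of one such boundary. Each difference changes $g$ by a bounded factor, so $g(X)\le e^{-c_1\lambda}$ there if $\eta'$ is small. For each square, $F\cap\{g\le e^{-c_1\lambda}\}$ has probability at most $e^{-c_1\lambda}$. Summing over the squares gives $\hat\pi(F)\le e^{-c\lambda}$. Reversing signs excludes long plus paths outside the droplet.

This proves (iii). For (ii), take $b_0=b$ and note that $\mu_{b,b'}$ dominates $\hat\pi$.

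For (i), take $b<b_0<b''$ and reveal the minus $*$-clusters attached to $W_b$, with their neighbors. With high probability they stay in $W_{b_0}$. The conditional law of the rest then dominates $\mu_{b,b'}$. Since a plus crossing of $W_{b''}\setminus W_{b_0}$ is exponentially unlikely under $\hat\pi$, it is so under $\mu_{b,b'}$. ∎

### B. Loss of memory in the metastable phase

**Lemma 3.** *With minus boundary, the relaxation time is $e^{o(\lambda)}$, uniformly over $G\subset W_{0.995}$ and $0\le H\le H_+$. At $H=0$, the same holds for all $G$ of diameter $O(\lambda)$.*

*Proof.* Fix $y\in G$. Set $U_0=W_{0.998}$ and $U_{j+1}=y+(1-\delta/4)(U_j-y)$, stopping at a translate of some $W_b$ with $b\le\delta$. Let $B_j$ be the outer shell of $U_j$, of relative thickness $\delta$. For small $\delta$, the site $y$ lies inside this shell, and $U_{j+1}$ contains the region inside its midline.

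Start from all plus and resample the sets $B_j\cap G$ in turn. Let $E_j$ be the decreasing event that the cluster of $y$, possibly empty, lies in $U_j$. By the reverse of Eq. (2), resampling cannot lower its probability.

After resampling $B_j\cap G$, reveal the spins outside it and the clusters that meet the exterior of $U_j$, with their neighbors. This determines $E_j$. The remaining spins are dominated by the annulus law of Lemma 2(i), so $\Pr(E_j\setminus E_{j+1})\le e^{-c\lambda}$.

After boundedly many steps we reach the last set $U$ and resample $G\cap U$. The same revealing gives

$$\Pr(s_y=+)\le\pi^H_{G\cap U}(s_y=+)+e^{-c\lambda}.$$

By censoring, this bounds the full dynamics from all plus. The dynamics from all minus dominates that in the thin block $G\cap U$, which has equilibrated. The two extreme trajectories therefore agree everywhere by time $e^{C\delta\lambda}$, with probability tending to one. Since $\delta$ is arbitrary, the claim follows. At $H=0$, start from a larger $U_0$. ∎

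**Lemma 4.** *Run the dynamics in $D_x$, with minus boundary and $0\le H\le H_+$, from all minus. At time $\theta$, $\Pr(s_x=+)\ge\pi^H_{D_x}(s_x=+)-5\iota$.*

*Proof.* Write $\pi=\pi^H_{D_x}$ and $\pi_0=\pi^0_{D_x}$, with Dirichlet forms $\mathcal E$ and $\mathcal E_0$. Let $\mathcal B$ be the event that a large cluster exists.

By (G1), there are boundedly many translates $U_i$ of $W_{0.995}$ such that every cluster that is not large lies in one of them. Starting from $s\sim\pi$, resample for each $i$ the clusters contained in $U_i$, given all other clusters. Call the result $s'$. Each step preserves $\pi$ and samples a law $\pi_G^H$ with $G\subset U_i$. Lemma 3 therefore gives

$$\mathbb E[f(s)-f(s')]^2\le e^{o(\lambda)}\mathcal E(f).$$

If $s\notin\mathcal B$, every original cluster is removed. Each new sample is dominated by one from $\pi^H_{U_i}$, so Lemma 1 makes the new clusters of diameter $o(\lambda)$. Except near the boundaries of the $U_i$, each spin of $s'$ is then at most its value in the dominating sample for the last $U_i$ covering it. By Lemma 1 and (E3), $\alpha(s')\le\delta$ with probability at least $1/2$, uniformly in $s\notin\mathcal B$. For any constant $c_0$, it follows that

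$$\pi[(f-c_0)^2;\mathcal B^c]\le e^{o(\lambda)}\mathcal E(f)+4\pi[(f-c_0)^2;\alpha\le\delta].$$

Take $c_0=\pi_0(f)$ and recall that $\pi/\pi_0\propto e^{v\Gamma\alpha}$ with $v\le1$. Bound the last term by $\mathrm{Var}_{\pi_0}f$ and apply Lemma 3 at zero field. Then compare $\mathcal E_0$ with $\mathcal E$ on $\{\alpha\ge-\delta\}$, whose complement is negligible. The two comparisons together cost $Ce^{2\delta\Gamma}$.

The left side can only decrease if $c_0$ is replaced by $\pi(f\,|\,\mathcal B^c)$. For nonnegative decreasing $f$, the FKG inequality and Lemma 1 give $\pi(f^2;\mathcal B)\le\iota\,\pi(f^2)$. Hence

$$\mathrm{Var}_\pi f\le e^{3\delta\Gamma}\mathcal E(f)+3\iota\,\pi(f^2)+e^{-c\lambda^2}\|f\|_\infty^2. \tag{4}$$

Apply this to $f_t=P_t(\pi_0/\pi)$ and $g_t=P_t\mathbf 1_{\{s_x=-\}}$. Both are nonnegative, decreasing, bounded by $e^{C\lambda}$, and of mean at most one. Since $d\,\mathrm{Var}/dt=-2\mathcal E$, both variances are at most $4\iota$ at $t=\theta/3$, provided $\delta$ is small. Thus

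$$|\pi_0P_{2t}(s_x=-)-\pi(s_x=-)|=|\mathrm{Cov}_\pi(f_t,g_t)|\le4\iota.$$

By Lemma 3, the first $\theta/3$ of the evolution from all minus already dominates $\pi_0$, up to negligible error. ∎

**Lemma 5.** *Start from a lagging measure of mass at most one, with $0\le H\le H_+$. Let $\Lambda$ be a square and $u\ge\lambda^2$. The following event has mass at most $2|\Lambda|u\iota$: no large cluster meets $\Lambda$ initially, but at time $u$ one contains a site at distance at least $25u$ from $\Lambda^c$.*

*Proof.* Restrict to the initial event, which is decreasing. Delete the clusters not contained in $\Lambda$ and impose a minus boundary. Only spins within $d+1$ of $\Lambda^c$ change, so by the light cone the effect is negligible.

The first large cluster is created at a ring at some site $y$, and it lies in $D_y$. The law just after an update at $y$ is lagging. By the deletion rule and Lemma 1, such rings occur at rate at most $\iota$ per site. ∎

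*Proof of Proposition 1(a).* Let $\mathcal N$ be the hypothesis, a decreasing event. At time $t+\theta$, the cluster of $x$ is either large or contained in $D_x$. Lemma 5 and the deletion rule give

$$\Pr(\mathcal N,s_x=+)\le\Pr(\mathcal N)\,\pi^H_{D_x}(s_x=+)+C\theta^3\iota.$$

The process of Lemma 4, started at time $t$, is independent of $\mathcal N$ and lies below $s^-\le s$. Subtracting its contribution gives $\Pr(\mathcal N,s_x\ne s_x^-)\le C\theta^3\iota\le R^{2.01}$. ∎

### C. Long paths act as supercritical droplets

In a lagging law, a plus path wider than the critical droplet leads to growth, whatever its shape.

**Lemma 6.** *Let $\Lambda$ be a square of side $\lambda^3$ with an arbitrary frozen exterior, and let $H\in[H_-,H_+]$. In its central half take a square $S$ of side $2.4a$, and a square $Q$ at vertical distance at least $5a$ from $S$. Let $E$ be the event that a plus path crosses $S$ horizontally. Let $\rho$ be a lagging probability law in $\Lambda$ with $\rho(E)\ge R^{10}$. For fixed $\gamma'>0$, all $t\ge R^{-\gamma'}$, and every increasing function $0\le g\le1$ of the spins in $Q$,*

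$$\rho P_t^\Lambda(g)\ge\rho(E)\,[\mu^H(g)-\lambda^{-20}].$$

*Proof.* We first find a time at which the law restricted to $E$ is nearly Gibbs in all thin blocks. Choose $\delta$ so small that $\lambda^{52}\theta_0\le R^{-\gamma'}$. Put $\rho_j=\rho P^\Lambda_{j\theta_0}$ and $\varphi=\mathbf 1_E(1+n_+)$, where $n_+$ counts the plus spins in $\Lambda$.

By Eq. (2), $\rho_j(\varphi)$ is nondecreasing and lies in $[R^{10},\lambda^7]$. Hence $\rho_{j+1}(\varphi)\le(1+\lambda^{-50})\rho_j(\varphi)$ for some $j<\lambda^{52}$.

For any thin block $B$, we have $\rho_j\preceq\rho_jP^B_{\theta_0}\preceq\rho_{j+1}$. Couple the first two laws as $s\le s'$. Whenever $s'\in E$ and $s'\ne s$, we have $\varphi(s')-\varphi(s)\ge1$. Consequently,

$$|\rho_j(F)-\rho_j\mathcal K_B(F)|\le\lambda^{-40}\rho_j(E)\qquad\text{for all }F\subset E. \tag{5}$$

Next we slide a supercritical droplet through $S$. Suppose that $Q$ lies above $S$, and fix $y\in Q$. Form $\Omega$ by removing from $\Lambda$ the horizontal strip through $S$, except for $S$ itself.

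Move a translate of $W_{1.1}$ from below $S$, up through $S$, toward $y$, and then around $y$ with its center on $y+\partial W_{1.1+2\delta}$. Use $O(\lambda^2)$ positions $U_i$, with successive displacements in $W_{\delta/4}$. The concentric translates of $W_{1.1+\delta}$ can be kept inside $\Omega$ and away from $y$.

Let $E_i$ be the event that no minus $*$-path in $\Omega$ joins $y$ to $U_i$ or its neighbors. A plus crossing of $S$ blocks such paths from below, so $E\subset E_0$.

Let $B$ be the annulus of thickness $\delta$ around $U_i$. Under $\rho_j\mathcal K_B$, reveal the spins outside $B$, the neighbors of $U_i$, and the minus $*$-clusters in $\Omega$ attached to $U_i$, with their neighbors. This determines $E_i$. The unrevealed spins have a plus inner boundary, so their law dominates the annulus law of Lemma 2(ii).

On $E_i\setminus E_{i+1}$, a minus $*$-path of unrevealed spins crosses the outer half of $B$. Its conditional probability is at most $e^{-c\lambda}$. By the FKG inequality, conditioning also on $E$ can only lower it. Using Eq. (5) and summing over $i$, we find that all $E_i$ hold with $\rho_j(\cdot\,|E)$-probability at least $1-\lambda^{-35}$.

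The sets $U_i$ cover $y+(W_{4\delta}\setminus W_{3\delta})$. With the same probability, then, no minus $*$-path joins $y$ to the boundary of $B_y=y+W_{4\delta}$. Apply Eq. (5) to $B_y$, which is disjoint from $S$, and reveal the minus $*$-clusters attached to its boundary. This yields

$$\rho_j(s_y=+\,|E)\ge\pi^+_{B_y}(s_y=+)-\lambda^{-30}, \tag{6}$$

where $\pi^+$ denotes the Gibbs law at field $H$ with plus boundary.

Finally, let $Q'$ be $Q$ enlarged by $a$. Since $E$ depends only on spins outside $Q'$, the law $\rho_j(\cdot\,|E)$ is dominated on $Q'$ by $\pi^+_{Q'}$. By Eq. (6), the one-site probabilities of these two laws on $Q$ differ by at most $\lambda^{-30}$. An ordered coupling thus agrees on $Q$, except with probability $\lambda^{-24}$. The lemma follows from $\pi^+_{Q'}\succeq\mu^H$ and Eq. (2). ∎

### D. Growth of the stable phase

*Proof of Proposition 1(b) and (c).* Divide time into *trials* of duration $\theta/\lambda^4$. Let $\zeta$ be the state at the end of a trial for the dynamics restarted from all plus at its beginning. We claim that

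$$\Pr(\zeta_y=+)\le\mu^H(s_y=+)+\theta^{-10}. \tag{7}$$

To see this, bound $\zeta$ by the dynamics in a square of side $\kappa\lambda$ about $y$ with plus boundary. By (E1) and monotonicity in the field, the boundary effect is at most $e^{-c\kappa\lambda}$. The field changes the weights by at most $e^{C\kappa^2\lambda}$, so Lemma 3 bounds the relaxation time by $e^{C\kappa^2\lambda+o(\lambda)}$. Taking $\kappa=11\gamma/c$ proves Eq. (7) for small $\gamma$.

Call a trial *successful at $x$* if it ends with $s=\zeta$ on the doubled square $2Q_x$.

Start a trial from $\pi^{H_-}_{W_3}$, translated into $Q_x$. By Lemma 2(iii), its central square of side $2.4a$ is crossed with probability $1-e^{-c\lambda}$. Apply Lemma 6 once to obtain a crossing at height $10\lambda^2$ above $x$, and again to return to $2Q_x$. This gives $\Pr(s_y=+)\ge\mu^H(s_y=+)-3\lambda^{-20}$ for all $y\in2Q_x$. Since $s\le\zeta$, Eq. (7) shows that the trial succeeds with probability tending to one.

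Call a configuration on $W_3$ *good* if, extended by minus, it succeeds with probability at least $1/2$. This increasing event has probability at least $1/2$. The law of $\omega^x$ dominates $c\lambda^2$ independent copies of $\pi^{H_-}_{W_3}$, so $\omega^x$ contains a good copy except with negligible probability.

Once $x$ is captured, one of the next $\lambda^2$ trials therefore succeeds, up to negligible probability. Since $\zeta\ge\omega^y$ for each neighbor $y$, this proves (b).

For (c) we use a contraction argument of the type in Ref. [17]. Group the trials into $\lambda^2$ rounds of $\lambda^2$ each. At the start of a round, launch a stationary process $\omega'$ in $y+W_3$, with minus boundary and field $H$, from a fresh sample. After a success at $y$, we have $s\ge\omega'$.

Lemma 2(iii) gives $\Pr(\omega'_y=+)\ge\mu^H(s_y=+)-e^{-c\lambda}$. By Eq. (7), $\omega'_y\ne\zeta_y$ at the end of the round with probability at most $2\theta^{-10}$, independently of the past.

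A disagreement at $y$ between $s$ and the process started from all plus at time $t$ requires this event. It also requires a disagreement in the light cone at the start of the round. Along the backward light cone of $(x,t+\theta)$, each round thus multiplies the largest disagreement probability by at most $C\theta^{-8}$, apart from a negligible term. This proves (c). ∎

### E. Large clusters imply capture

We must exclude large clusters that travel ahead of the growing phase and then disappear.

*Proof of Proposition 1(d).* The arguments of Sec. V D hold with $\theta$ replaced by $u=\theta^{1/4}$. Let $V_y$ be the increasing event that the restriction of the configuration to $Q_y$ has two properties. It contains a large cluster. Also, when extended by minus and run at $H_-$, it has a successful trial at $y$ within time $u$ with probability at least $1-R^{10}$. By Sec. V D and Markov's inequality, $\mu^H(V_y)\ge\pi^{H_-}_{Q_y}(V_y)\to1$.

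Put $k_*=2\lambda^{10}$, and let $\Lambda_k$ be the square of half side $30u(k+1)$ about $x$. Observe the process at times $t_j$, $0\le j\le k_*$, spaced by $u$, with $t_{k_*-\lambda^2}=t+\theta$. For this estimate, continue the process at the same field beyond $t+\theta$.

At each $t_j$, discard the trajectory if $V_y$ holds for some $y\in\Lambda_{k_*+1}$. The surviving measure $\rho_j$ is lagging. Let $\mathcal L_k$ be the event that a large cluster meets $\Lambda_k$, and put $\ell_j(k)=\rho_j(\mathcal L_k)$. Let $\mathcal V_k$ be the event that $V_y$ holds for some $y$ within $\lambda^3$ of $\Lambda_k$. Lemma 5 gives

$$\rho_jP_u(\mathcal L_k\cup\mathcal V_k)\le\ell_j(k+1)+\theta\iota. \tag{8}$$

A large cluster meeting $\Lambda_k$ either fits in a square of side $2.4a$ or crosses such a square meeting $\Lambda_k$. By the deletion rule and Lemma 1, the first case has mass at most $2|\Lambda_k|\iota$.

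Split the crossing events $E_i$, of both orientations, into at most $\lambda^7$ classes whose surrounding boxes of side $\lambda^3$ are disjoint and nonadjacent. Choose the class whose union is most probable, and freeze the exterior of its boxes. Apply Lemma 6 with $g=\mathbf 1_{V_y}$ in each box in turn, conditionally on the spins outside that box. By Eq. (2),

$$\rho_jP_u(\mathcal V_k^c)\le\rho_j\Big[\prod_i\big(1-\tfrac12\mathbf 1_{E_i}\big)\Big]+R^9.$$

Hence $\rho_jP_u(\mathcal V_k)\ge\lambda^{-8}\ell_j(k)-\theta\iota$. Trajectories in $\mathcal V_k$ are discarded, so subtracting from Eq. (8) gives

$$\ell_{j+1}(k)+\lambda^{-8}\ell_j(k)\le\ell_j(k+1)+2\theta\iota. \tag{9}$$

Since $\ell_j(k)$ is nondecreasing in $k$, the quantity $\hat\ell_j(k)=\max\{\ell_j(k)-2j\theta\iota,0\}$ satisfies Eq. (9) without the error term. Iterating and keeping one term of the binomial expansion, we obtain

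$$1\ge\hat\ell_0(k_*)\ge\binom{k_*}{\lambda^2}\lambda^{-8\lambda^2}\,\hat\ell_{k_*-\lambda^2}(0)\ge2^{\lambda^2}\hat\ell_{k_*-\lambda^2}(0).$$

Thus, except with probability $R^{2.015}$, a large cluster at $(x,t+\theta)$ implies that some $V_y$ has occurred in $\Lambda_{k_*+1}$ by that time. Except with probability $R^9$, that site is captured within a further time $u$. By (b), capture then reaches $x$ within time $Ck_*u^2\ll\theta$. ∎

### F. The nucleation rate

**Lemma 7.** *Start from all minus in a constant field $H\in[H_-,H_+]$, and let $\theta^2\le u\le C/R$. The probability $\varpi$ that a large cluster meets a given square of side $u$ at time $u$ satisfies*

$$\varpi\le\theta^7u^3e^{-\Xi/H}+4u^2R^{2.01}.$$

*Proof.* Put $t_*=e^{\Xi/3H}/\theta$. We may assume that $t_*\ge\theta^{4/3}u$ and $\varpi\ge4u^2R^{2.01}$. By the light cone we may use a torus of side $R^{-2}$, on which Proposition 1 holds unchanged.

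Divide $[0,t_*/2]$ into layers of duration $2u$, and restart from all minus in each. Place squares at spacing $50u$ within distance $t_*/8\theta$ of the origin. This gives $k_0\ge ct_*^3/(\theta^2u^3)$ attempts, independent up to negligible errors. Use $k=\min(k_0,\lfloor1/\varpi\rfloor)$ of them.

Some attempt produces a large cluster with probability at least $k\varpi/2$. Statement (d) fails in some attempt with probability at most $k\varpi/4$. By (b) and Eq. (3), the original process has magnetization at least $-m+mk\varpi/2-o(1)$ at time $t_*$. Then (SS) forces $k\varpi\to0$. Hence $k=k_0$ and $\varpi\le1/k_0$. ∎

## VI. Proof of the theorem

### A. Reduction to a growth process

Set

$$n=R^{-1/200},\quad\Theta=\frac{H_+-H_-}{nR},\quad h_k=H_-+kR\Theta,\quad N=R^{-6\epsilon},\quad\Delta=\frac n{N^3}.$$

For $k>n$, put $h_k=H_+$. Let $B_j$ be the centered square of half side $j\Theta/4\theta$. Let $\mathcal G(s)$ be the set of sites within $100\theta$ of a large cluster.

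Given a set $A$, start from plus on $A$ and minus elsewhere. Run for time $\Theta$ at field $h_k$ and apply $\mathcal G$. Call the result $\Phi_k(A)$, using independent noise for each $k$. Define nuclei and growth maps by

$$Z_k=\Phi_k(\emptyset),\qquad\Psi_k(A)=[\Phi_k(A)\cup(A+B_1)]\cap(A+B_N).$$

The maps $\Psi_k$ are increasing in $A$, translation invariant in law, and satisfy

$$A+B_1\subset\Psi_k(A)\subset A+B_N. \tag{10}$$

With common noise, both $\Psi_k$ and $Z_k$ increase with $k$. Define

$$A_0=\emptyset,\qquad A_k=\Psi_k(A_{k-1})\cup Z_k,\qquad\tau=\min\{k:0\in A_k\}.$$

By the light cone, $A_k\supset\Phi_k(A_{k-1})$ up to negligible probability.

**Proposition 2.** *Uniformly in $k<n$,*

$$M(h_k)-o(1)\le-m+2m\Pr(\tau\le k)\le M(h_{k+2})+o(1). \tag{11}$$

*Proof.* Bound the ramp above by a process $X$ whose field is $H_-$ until time $H_-/R$, and then $h_k$ during the $k$th interval of length $\Theta$. Its law is always lagging. By Lemma 7, it has no large cluster on the torus at time $H_-/R$, with probability tending to one.

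Proposition 1(a) holds at every site at the start of every interval, except with probability $nL^2R^{2.01}=o(1)$. After a time $\theta$, therefore, $X$ lies below the process restarted from plus on $\mathcal G(X)$ and minus elsewhere. Far from large clusters this follows from (a). Near them, the whole light cone of the restarted process begins plus.

By induction, $\mathcal G(X)\subset A_k$ at the end of interval $k$. A time $\theta$ later, the spin at the origin equals $s^-$ if $\tau>k$, and is at most $s^+$ otherwise. This gives the first inequality.

Bound the ramp below by a process $Y$ started from all minus at time $h_1/R$. It runs at field $h_k$ for time $\Theta$, using the noise of $\Phi_k$, and then for an extra time $\theta^3$. We claim that after this stage all sites within $50\theta$ of $A_k$ are captured.

Assume the claim for $k-1$. By (c) and the light cone, after a time $\theta$ the process $Y$ dominates the one defining $\Phi_k(A_{k-1})$. Thus $\Phi_k(A_{k-1})\subset\mathcal G(Y)$ after time $\Theta$. By (d) and (b), the required neighborhood of this set is captured during the extra time. By (b), the same holds for $A_{k-1}+B_1$. This proves the claim, with total failure probability $o(1)$.

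Since $n\theta^3\ll\Theta$, Eq. (3) gives the second inequality. ∎

### B. The arrival time is not concentrated

Tile the torus by cells with sides between $\Theta/8\theta$ and $\Theta/4\theta$. There are at most $R^{-\epsilon}n^2$ cells. By Lemma 7, $Z_k$ meets each with probability at most $R^{-4\epsilon}n^{-3}$. If $e_k$ is the expected number of cells that $Z_k$ meets, then

$$\Pr(Z_k\text{ meets a given cell})\le N/n^3,\qquad e_k\le N/n. \tag{12}$$

**Proposition 3.** *Uniformly in $k\le0.9n$, $\Pr(k<\tau\le k+2\Delta)\to0$.*

*Proof. Step 1: separating nucleation from growth.* Let $\tilde\tau$ be the arrival time when the $\Psi_k$ are independent of the $Z_k$, with the same marginals. Since $\Pr(Z_k\ne\emptyset)\le N/n$, the two versions of step $k$ can be coupled with equal nuclei, and with growth maps that differ with probability at most $2N/n$.

Let either chain lead and the other copy its steps. A follower at a later index can dominate the step it copies, because the steps increase with the index. After each mismatch, give the follower $N$ extra steps. By Eq. (10), it then contains the leader again.

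There are at most $N^2$ mismatches in $n$ steps, except with probability $2/N$. Hence $\Pr(\tau\le k)\le\Pr(\tilde\tau\le k+N^3)+o(1)$, and conversely. Since $N^3\ll\Delta$, we may work with the independent chain.

*Step 2: concentration for fixed nuclei.* We use a martingale bound of the kind developed for first-passage percolation and front propagation [18,19]. Fix the sequence $Z$. Let $\tau(x)$ be the arrival step at $x$, truncated at $n$, and let $\bar\tau(x)$ be its mean.

Compare chains started at step $k$ from $A$ and from $A+B_N$. After $N$ steps the first contains $A+B_N$. It can then dominate the second with a lag of $N$ steps, because its growth maps are stronger and it has already received the relevant nuclei. The expected arrival steps thus differ by at most $N$.

Given $A_{k-1}$, the set $A_k$ lies between $A'=A_{k-1}\cup Z_k$ and $A'+B_N$. Each increment of the martingale $\mathbb E[\tau(x)\,|\,\Psi_1,\dots,\Psi_k]$ therefore has conditional range at most $N$. The Azuma–Hoeffding inequality gives

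$$\Pr(|\tau(x)-\bar\tau(x)|>\Delta)\le2e^{-2n/N^8}. \tag{13}$$

This is negligible, since $48\epsilon<1/200$. The bound is uniform in $Z$, so we may assume that $|\tau(x)-\bar\tau(x)|\le\Delta$ at all sites.

*Step 3: advancing the nuclei.* Put $p=5N\Delta$ and $Z'_k=Z_{k+p}$. Primes refer to the chain with nuclei $Z'$. By Eq. (12), except with probability $O(1/N)$, the sets $Z_1,\dots,Z_p$ are empty and none of $Z_1,\dots,Z_n$ meets $B_p$. Fix such a sequence.

At step $k$, the advanced chain contains $Z_k+B_p$. For every $x\in B_p$, it therefore dominates the chain with translated nuclei $Z_k-x$. Translation invariance gives

$$\bar\tau'(0)\le\min_{x\in B_p}\bar\tau(x). \tag{14}$$

If $\tau(0)<n$, trace the arrival backward for $5\Delta$ steps, using Eq. (10). No nucleus is met, so some $x\in B_p$ has $\tau(x)\le\tau(0)-5\Delta$. Equations (13) and (14) now yield

$$\tau'(0)\le\tau(0)-3\Delta. \tag{15}$$

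*Step 4: the advance barely changes the law.* Use the noise of $Z'_k$ at the lower field $h_k$ to construct $Z''_k\subset Z'_k$. The sequence $Z''$ has the law of $Z$. The probability that $Z''_k$ and $Z'_k$ meet different cells for some $k\le n$ is at most

$$\sum_{k\le n}(e_{k+p}-e_k)\le pN/n=5/N.$$

Otherwise $Z'_k\subset Z''_k+B_1$ for all $k\le n$. The chain with nuclei $Z''$ can then dominate the advanced chain with a lag of one step. Together with Eq. (15), this gives

$$\Pr(\tilde\tau\le k+3\Delta)\le\Pr(\tilde\tau\le k+1)+o(1)\qquad(k+3\Delta<n).$$

Step 1 completes the proof. ∎

### C. The exponents

*Part (i).* Put $H_*=\Xi/3\lambda$ and fix a small $\eta>0$. Until the field reaches $(1-\eta)H_*$, the ramp lies below the process run at that constant field for a time $O(1/R)$. By $(1+\eta)H_*$, it dominates the process run from all minus at $(1+\eta/2)H_*$ for a time $\eta H_*/2R$. By (SS), these two processes have magnetizations tending to $-m$ and $m$, respectively.

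*Part (ii).* By (i), $H_q$ lies near the middle of $[H_-,H_+]$. There, Propositions 2 and 3 give $M(h_{k+\Delta})-M(h_k)\to0$. Hence

$$H_{q'}-H_q\ge R\Theta(\Delta-1)\ge R^{19\epsilon}.$$

The difference is at most one by (i), and $\epsilon$ is arbitrarily small.

*Part (iii).* The second limit follows from the light cone on $\mathbb Z^2$. For the first, take $20\epsilon<\eta$ and choose $k$ with $h_{k+\Delta-1}\le H_q<h_{k+\Delta}$. By Propositions 2 and 3, the event $\mathcal A=\{\tau\le k\}$ has probability $q+o(1)$.

In the lower coupling of Proposition 2, the origin is captured on $\mathcal A$ by time $h_{k+2}/R$, up to probability $o(1)$. At least $(\Delta-3)\Theta\ge R^{-1+19\epsilon}$ time remains before the field reaches $H_q$. By Proposition 1(b), capture spreads over a distance $R^{-1+20\epsilon}$ in that time.

Equation (3) therefore applies at both $0$ and $x$ when $H=H_q$. Its two sides have the same limiting mean, $(2q-1)m$, so they are equal with probability tending to one.

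For $|x|\ge R^{-\eta}\gg\theta$, the light cone makes $s^\pm(0)$ and $s^\pm(x)$ independent up to negligible error. They are also independent of $\mathcal A$. Thus $\langle s_0s_x\rangle\to qm^2+(1-q)m^2=m^2$. Subtracting $M^2=(2q-1)^2m^2$ completes the proof. ∎

## VII. Conclusion

We have determined the scaling exponents of the field-driven first-order transition in the 2D Ising model at every subcritical temperature. The reversal time and the correlation length both grow as $R^{-1+o(1)}$, and the field window closes more slowly than any power of $R$. Temperature-independent exponents therefore exist, as proposed in Ref. [4], but they correspond to $z=r=1$. Collapses at fixed temperature with other exponents can describe the reversal only over a limited range of rates.

The proof does not fix the factors hidden in $R^{o(1)}$ or the shape of the reversal curve, and it gives no practical estimate of the rate at which the asymptotic regime begins. Classical nucleation theory suggests a window of order $1/\ln^2(1/R)$. That sharper statement is consistent with the theorem but is not proved here.
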